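\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\eps{\varepsilon}
\newcommand\tc{t_{\mathrm c}}
\newcommand\mc{m_{\mathrm c}}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\cM{\mathcal M}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\dd{\,\mathrm d}

\begin{document}
\title{Non-linear preferential attachment without vertex growth:\\ the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the random graph process on $n$ vertices in which each new edge joins two non-adjacent vertices of degrees $d,d'$ with probability proportional to $f(d)f(d')$. For affine $f$, Janson and Warnke found the size of the giant component throughout the supercritical phase, and they asked what happens for non-linear $f$. We extend their theorem, with the same optimal range, to every $f$ with $f(0),f(1),f(2)>0$ and $f(k)=O(k\log k)$. We also obtain the limit law in the critical window. When $f(k)=O(k)$, we determine the largest barely subcritical and the second largest barely supercritical component. The proof approximates the process by a configuration model with a growing number of edge colours.
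\end{abstract}

\section{Introduction}
Random graphs whose evolution is driven by the vertex degrees are among the most natural dynamic network models. Given $f:\{0,1,\dots\}\to[0,\infty)$, let $(G^f_{n,m})_{m\ge0}$ be the process that starts from the empty graph on $[n]$ and in each step joins two distinct non-adjacent vertices $v,v'$, chosen with probability proportional to $f(d_v)f(d_{v'})$. Here $d_v$ is the current degree, and the process stays put if all weights vanish. Pittel~\cite{Pittel} attributes this model to Lov\'asz. Constant $f$ gives the Erd\H os--R\'enyi process. We write $L_i(m)$ for the number of vertices in the $i$th largest component.

The affine case $f(k)=1+k/\alpha$ is well studied. Pittel located its phase transition at $\mc=n\alpha/(2\alpha+2)$ and determined $L_1(\mc(1+\eps))$ when $\eps^4n\to\infty$. The main theorem of Janson and Warnke~\cite{JW} does this under the weaker condition $\eps^3n\to\infty$, allows $\alpha=\alpha(n)\to a\in(0,\infty]$, and shows that $L_2=\op(L_1)$. Recently Chen~\cite{Chen} determined $L_1$ in the barely subcritical phase. The last two papers use the fact that a multigraph variant of the affine process is, given its degrees, exactly the configuration model.

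This reduction is not available for non-linear $f$, and Janson and Warnke posed the giant component problem for such $f$ in~\cite[Section~5]{JW}. The rigorous work that we know of concerns processes with bounded degrees, above all the random $d$-process, where $f(k)=\mathbf 1_{\{k<d\}}$. Warnke and Wormald~\cite{WW} established its phase transition, and Eslava and Warnke~\cite{EW} announced the linear growth of its giant. R\'ath, Sz\H oke and Warnke~\cite{RSW} found its local limit and a spectral description of its critical time. More general $f$ were studied by rate equations and simulation in~\cite{HVI}.

In this paper we prove the Janson--Warnke theorem for general $f$, subject only to non-degeneracy and a growth condition. No monotonicity or smoothness is assumed. The same method describes the critical window and the barely subcritical phase.

\subsection{Main results}
Let $D(t)$ be the pure birth process with $D(0)=0$ and rates $f(k)$. Put $\mu(t):=\E D(t)$ and $w(d):=1+d+\max_{k\le d+1}f(k)$. We allow $f=f_n$ to depend on $n$, and assume that
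\begin{equation}\label{A}
f_n\to f_\infty\text{ pointwise},\quad f_\infty(0)f_\infty(1)f_\infty(2)>0,\quad \sup_n\E\, w(D(t))^q<\infty\ \text{ for all }t,q>0. \tag{A}
\end{equation}
The moment condition holds whenever $f_n(k)\le C(k+2)\log(k+2)$; see Appendix~\ref{app:growth}.

Let $\Xi$ be the set of jump times of $D$ in $[0,T]$. On the event $D(T)=d$, the ordered jump times have the density
\[
p_d(s_1,\dots,s_d):=f(0)\cdots f(d-1)\exp\Bigl(-\int_0^Tf\bigl(\#\{i:s_i\le u\}\bigr)\dd u\Bigr),
\]
which we view as a symmetric function on $[0,T]^d$. The factorial moment densities of $\Xi$ are
\begin{equation}\label{phi}
\phi_r(\mathbf s):=\sum_{d\ge r}\frac1{(d-r)!}\int_{[0,T]^{d-r}}p_d(\mathbf s,\mathbf u)\dd\mathbf u .
\end{equation}
They do not depend on $T$, and $\phi:=\phi_1=\mu'$. Let $P_s$ be the law of the random set $\zeta\subset[0,T]$ with densities $p_{d+1}(s,\cdot)/\phi(s)$. This is the reduced Palm law: it describes the other jump times, given a jump at $s$. Let $\mathfrak X_T$ be the branching process in which the types of the children have the law of $\Xi$ for the root, and the law $P_s$ for an individual of type $s$. Its mean operator is
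\[
\cM_Tg(s):=\frac1{\phi(s)}\int_0^T\phi_2(s,u)g(u)\dd u .
\]
There is a unique $\tc$ for which the largest eigenvalue of $\cM_{\tc}$ is $1$. Let $h=\cM_{\tc}h>0$ be normalized by $\int_0^{\tc}h\phi=1$; this equation also defines $h$ beyond $\tc$. Set
\[
\mc:=\frac{n\mu(\tc)}2,\qquad \kappa:=\mu(\tc)h(\tc)^2,\qquad \sigma^2:=\int_{[0,\tc]^3}\phi_3(\mathbf s)h(s_1)h(s_2)h(s_3)\dd\mathbf s .
\]
Let $\rho(\eps)$ be the survival probability of $\mathfrak X_T$ when $\mu(T)=(1+\eps)\mu(\tc)$. \emph{We compute $\mc$ from $f_n$, and $\kappa,\sigma,\rho$ from $f_\infty$.} Throughout, $\eps=\eps(n)$ is defined by $m=\mc(1+\eps)$, and $d^*:=\inf\{k:f_\infty(k)=0\}\le\infty$.

\begin{theorem}[Main giant component result]\label{T1}
Assume \eqref{A}. If $\eps^3n\to\infty$ and $\limsup 2m/n<d^*$, then
\[
L_1(m)=\rho(\eps)n\cdot(1+\op(1))\qquad\text{and}\qquad L_2(m)=\op(1)\cdot L_1(m).
\]
The function $\rho$ is positive and continuous for $\eps>0$, and $\rho(\eps)=2\kappa\sigma^{-2}\eps+O(\eps^2)$ as $\eps\searrow0$.
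\end{theorem}
For positive $f_\infty$ the restriction on $m$ just says that $\eps=O(1)$. The choice $f_n(k)=1+k/\alpha(n)$ gives the main theorem of~\cite{JW}; see Appendix~\ref{app:affine}.

For $y\in\mathbb R$, let $\gamma_1(y)\ge\gamma_2(y)\ge\cdots$ be the lengths of the excursions of $W(t)+yt-t^2/2$ above its running minimum, where $W$ is standard Brownian motion. These form Aldous's limit~\cite{Aldous} for the Erd\H os--R\'enyi graph.

\begin{theorem}[Critical window]\label{T2}
Assume \eqref{A}. If $\eps n^{1/3}\to x\in\mathbb R$, then, for every fixed $k$,
\[
\bigl(\sigma^{2/3}n^{-2/3}L_i(m)\bigr)_{i\le k}\ \overset{\mathrm d}\longrightarrow\ \bigl(\gamma_i(\kappa\sigma^{-4/3}x)\bigr)_{i\le k}.
\]
\end{theorem}
In particular, the condition $\eps^3n\to\infty$ in Theorem~\ref{T1} cannot be weakened. Our last result gives the exact asymptotics of $L_2$, and treats the other side of the window.

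\begin{theorem}[Largest non-giant component]\label{T3}
Assume \eqref{A} and $f_n(k)\le C(k+1)$. Suppose that $\eps\to0$ and $|\eps|^3n\to\infty$. Let $i=1$ if $\eps<0$, and $i=2$ if $\eps>0$. Then
\[
L_i(m)=\frac{2\sigma^2}{\kappa^2}\,\eps^{-2}\log(|\eps|^3n)\cdot(1+\op(1)).
\]
\end{theorem}
For affine $f$, the case $\eps<0$ is Chen's theorem~\cite{Chen}. A limit law in the window, and an upper bound on $L_2$ of this order, were asked for in~\cite[Section~5]{JW}.

\subsection{Comments}
For non-linear $f$, the time at which an edge is added carries information about the final degrees of both its ends. We therefore record this time, rounded to a precision of about $n^{-0.55}$, as the colour of the edge. This precision is fine enough for the graph to be close in total variation to a coloured configuration model. It is also coarse enough for each colour to occur many times in $n^{2/3}$ exploration steps.

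Several ingredients are borrowed. The birth process embedding and the stopping argument of Section~\ref{s:transfer} come from~\cite{JW}, which builds on~\cite{Pittel}. Exploring by means of exponential labels on the half-edges is due to Janson and Luczak~\cite{JL}. Reading component sizes off a walk follows Aldous~\cite{Aldous}; see also~\cite{NP,Riordan}. Our definition of $\tc$ is analogous to the one in~\cite{RSW}. The analysis of $\rho$ and the sprinkling step follow a standard pattern; see for example~\cite{BJR}.

\subsection{Organization}
Section~\ref{s:structure} states four auxiliary results, which are proved in Section~\ref{s:aux}. Section~\ref{s:main} deduces the main theorems, and Section~\ref{s:final} discusses their scope. The appendix verifies \eqref{A} and evaluates the constants for affine $f$.

\section{Proof structure}\label{s:structure}
We assume \eqref{A} from now on. Passing to subsequences, we may assume that $2m/n$ converges to a number in $(0,d^*)$. Fix $T^*$ such that, for $f_\infty$, we have $T^*>\tc$ and $\mu(T^*)>\lim 2m/n$. Call $T=T(n)$ \emph{admissible} if $n\mu(T)=2m+O(\sqrt n)$; then $T$ converges to some $T_\infty\in(0,T^*)$. Put
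\[
K:=\lceil n^{0.55}\rceil,\qquad \Delta:=n^{0.01}.
\]
We write $\zeta(g):=\sum_{u\in\zeta}g(u)$, and $\|\cdot\|$ for the supremum norm. An event holds \emph{whp} if its probability tends to $1$, and is \emph{negligible} if its probability is $O(n^{-q})$ for every $q$. Rounding is ignored where it plays no role.

\subsection{A multigraph variant: reduction and auxiliary results}
Give the vertices independent copies $D_v$ of $D$. Let $\tau_1<\tau_2<\cdots$ be all their jump times, and let $v_j$ be the vertex that jumps at $\tau_j$. The multigraph $G^*_{n,m}$ has the edges $v_1v_2,\dots,v_{2m-1}v_{2m}$.

\begin{theorem}[Transfer]\label{transfer}
The probability that $G^*_{n,m}$ is simple has a positive limit. Moreover, uniformly over all sets $\cG$ of graphs,
\[
\P(G^f_{n,m}\in\cG)=\P(G^*_{n,m}\in\cG\mid G^*_{n,m}\text{ is simple})+o(1).
\]
\end{theorem}

Split $[0,T]$ into $K$ intervals $I_1,\dots,I_K$ of equal length. Let $\Xi_v$ be the set of jump times of $D_v$ in $[0,T]$. Regard each $s\in\Xi_v\cap I_c$ as a half-edge at $v$ of \emph{type} $s$ and \emph{colour} $c$. Let $X$ be the total number of half-edges, and let $\cE$ be the event that $X=2m$ and every colour occurs an even number of times. The \emph{coloured configuration model} $H_T$ is obtained by conditioning on $\cE$ and then choosing independent uniform perfect matchings of the colour classes.

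\begin{theorem}[Conditional approximation]\label{colour}
For admissible $T$, the law of $G^*_{n,m}$ given $\tau_{2m+1}=T$ and the law of $H_T$ have total variation distance $o(1)$.
\end{theorem}

Chebyshev's inequality gives $n\mu(\tau_{2m+1})=2m+\Op(\sqrt n)$. So a limit theorem that holds for $H_T$ for all admissible $T$ also holds for $G^*_{n,m}$. By Theorem~\ref{transfer}, statements that hold whp then pass to $G^f_{n,m}$.

\begin{theorem}[Local limit]\label{local}
For fixed $r$, the empirical distribution of the rooted balls of radius $r$ in $G^*_{n,m}$ converges in probability to the law of the ball around the root of $\mathfrak X_{T_\infty}$, defined using $f_\infty$.
\end{theorem}

\subsection{Exploring the coloured configuration model}
Give the half-edges independent $\mathrm{Exp}(1)$ labels. We maintain a first-in-first-out queue of half-edges, and a \emph{level} function $\theta\ge0$ on $[0,T]$ that is constant on each $I_c$. Initially the queue is empty and $\theta=0$. There are two kinds of steps.
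\begin{itemize}
\item \emph{Root step}, if the queue is empty. Discover the smallest undiscovered vertex and append its half-edges.
\item \emph{Pairing step}, otherwise. Remove the first half-edge from the queue; its type and its colour $c$ are called those of the step. Raise the level on $I_c$ until it reaches the label of another unpaired half-edge of colour $c$, and pair the two. If the partner is in the queue, remove it and call the edge a \emph{back edge}. If not, discover its vertex and append the other half-edges of that vertex.
\end{itemize}
Half-edges are appended in order of type. By lack of memory, each partner is uniform among the available half-edges, so on $\cE$ this procedure generates $H_T$. The size of a component is the number of steps spent on it minus its number of back edges.

Let $A_j(g)$ be the sum of $g$ over the types in the queue after $j$ steps. Write
\[
A_j(h)=Z_j+R_j,
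\]
where $Z_j$ collects the changes made by pairing steps and $R_j$ those made by root steps. We call the increments of $R$ \emph{root weights}. We always have $Z_j\ge-R_j$, with equality exactly when the queue is empty. Hence
\begin{equation}\label{reflect}
0\le R_j+\min_{i\le j}Z_i\le\text{the latest root weight}.
\end{equation}

\begin{theorem}[The exploration walk]\label{walk}
Let $\eps\to0$, let $T$ be admissible, and put $\delta:=\max\{|\eps|,n^{-1/3}\}$ and $N:=\delta n$. Fix $B>0$. In the exploration of $H_T$, uniformly in $j\le BN$,
\begin{equation}\label{Z}
Z_j=M_j+\kappa\eps j-\frac{\sigma^2j^2}{2n}+\op(\delta N),
\end{equation}
where $N^{-1/2}M_{\lfloor tN\rfloor}$ converges in distribution to $\sigma W(t)$ on $[0,B]$. Both $R_j$ and the number of root steps up to step $j$ equal $-\min_{i\le j}Z_i+\op(\delta N)$. There are $\op(N)$ back edges.
\end{theorem}
The parabola in \eqref{Z} returns to zero at $j=2\kappa\sigma^{-2}\eps n$, which explains the growth rate in Theorem~\ref{T1}. Its height is of order $\eps^2n$, and this dominates the fluctuations $\sqrt{\eps n}$ exactly when $\eps^3n\to\infty$.

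\section{Proofs of auxiliary results}\label{s:aux}
We prove Theorem~\ref{transfer} last, because its proof uses Theorem~\ref{local}.

\subsection{Regularity of the birth process}
Let $\lambda(T)$ be the largest eigenvalue of $\cM_T$. For $f_\infty$, write $\cM:=\cM_{\tc}$ and $\nu(g):=\int_0^{\tc}gh\phi$. Then $\nu(1)=1$ and $\nu(\cM g)=\nu(g)$. Moments under $P_s$ carry the subscript $s$.

\begin{lemma}\label{reg}
The following hold uniformly for large $n\le\infty$ and for $T\le T^*$ bounded away from~$0$.
\begin{itemize}
\item[(i)] Each $\phi_r$ is bounded and Lipschitz, and converges uniformly as $n\to\infty$. For $r\le3$, both $p_r$ and $\phi_r$ are bounded away from $0$.
\item[(ii)] If $|G(\zeta)|\le(1+|\zeta|)^q$, then $s\mapsto\E_sG$ is bounded and Lipschitz, with constants depending only on $q$. In total variation, $P_s$ is continuous in $T$ and converges as $n\to\infty$, uniformly in $s$. If $f_n(k)\le C(k+1)$, then $\E e^{c|\Xi|}$ and $\E_se^{c|\zeta|}$ are bounded for some $c>0$.
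\item[(iii)] The function $\lambda$ is continuous and strictly increasing, and $\tc$ exists. The normalized positive eigenfunction of $\cM_T$ is Lipschitz and bounded away from $0$ and $\infty$. As $n\to\infty$, $\tc$ converges and $h$ converges uniformly.
\item[(iv)] On $C[0,T^*]$, and also on $C[0,\tc]$, the operator $I-\cM$ has kernel $\mathbb Rh$ and range $\{g:\nu(g)=0\}$.
\end{itemize}
All limits are the corresponding objects for $f_\infty$.
\end{lemma}
\begin{proof}
Each $p_d$ converges uniformly as $n\to\infty$. By tightness and Fatou's lemma, $f_\infty$ satisfies the moment condition too. Unless $p_d\equiv0$,
\begin{equation}\label{lip}
\log p_d\text{ is $w(d)$-Lipschitz in each coordinate}.
\end{equation}
Average each coordinate of $\mathbf s$ over the points of $[0,T]$ within distance $1/w(d)$. This shows that the $d$th term of \eqref{phi} is $O(w(d)^{2r})\P(D(T)=d)$. By \eqref{lip}, its Lipschitz constant obeys the same bound with one more factor $w(d)$. Now (i) and (ii) follow from \eqref{A} by summing over $d$. For the exponential moments, note that $D$ is dominated by a Yule process, whose value at time $T^*$ is geometric.

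The operator $\cM_T$ is compact and self-adjoint on $L^2([0,T],\phi(s)\dd s)$, and its kernel is positive. By Jentzsch's theorem its norm is a simple eigenvalue with a positive eigenfunction. The norm is continuous in $T$, and $\lambda(0+)=0$. It is strictly increasing, because an eigenfunction extended by zero is not positive and so does not maximize the Rayleigh quotient. The test function $1$ gives $\lambda(T)\ge\E D(T)(D(T)-1)/\E D(T)$. This exceeds $1$ for large $T$, since $\P(D(T)\ge3)\to1$. The bounds on the eigenfunction follow from the eigenvalue equation and (i). The convergence follows from (i), the Arzel\`a--Ascoli theorem and uniqueness. Finally, (iv) is the Fredholm alternative.
\end{proof}
By \eqref{A} and Markov's inequality, the event $\max_vw(D_v(T^*))>\Delta$ is negligible.

\subsection{Proof of Theorem~\ref{colour}: the coloured configuration model}
For $0\le\theta\le1$, let $\Pi_\theta$ be the law of $\Xi$ reweighted by $e^{-\Xi(\theta)}$ and normalized.

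\begin{lemma}\label{llt}
Take $n'\in[n/3,n]$ independent samples from $\Pi_\theta$. Let $X'$ be their total number of points, and $X'_c$ the number in $I_c$. Uniformly in $\theta$ and in integers $x,x_1,\dots,x_K$ with $\sum_cx_c\equiv x\pmod2$,
\[
\P\bigl(X'=x,\ X'_c\equiv x_c\ (\mathrm{mod}\ 2)\text{ for all }c\bigr)=\frac{2^{1-K}}{\sqrt{2\pi\Var X'}}\Bigl(e^{-(x-\E X')^2/(2\Var X')}+o(1)\Bigr).
\]
\end{lemma}
\begin{proof}
Expand $\mathbf 1_{\{X'=x\}}\prod_{c<K}\bigl(1+(-1)^{X'_c-x_c}\bigr)$ as a sum over $S\subseteq[K-1]$ and take expectations. The term $S=\varnothing$ is $\P(X'=x)$. The local central limit theorem~\cite[Chapter~VII]{Petrov} applies to it uniformly, because the summands have bounded third moments and take each of the values $0$ and $1$ with probability bounded below.

For $S\ne\varnothing$, let $I_S:=\bigcup_{c\in S}I_c$. By Fourier inversion the term has modulus at most
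\[
\sup_t\bigl|\E_{\Pi_\theta}e^{\mathrm it|\Xi|}(-1)^{|\Xi\cap I_S|}\bigr|^{n'} .
\]
One-point sets inside and outside $I_S$ contribute opposite phases. Their probabilities are at least $c_0|S|/K$ and $c_0(K-|S|)/K$, for a constant $c_0>0$. So the term is at most $\exp(-c_0n'\min\{|S|,K-|S|\}/K)$. These bounds sum to at most $2\sum_{j\ge1}K^je^{-c_0n'j/K}=o(n^{-1/2})$.
\end{proof}
In particular, for admissible $T$ we have $\P(X=2m)=\Theta(n^{-1/2})$ and
\begin{equation}\label{PE}
\P(\cE\mid X=2m)=(1+o(1))2^{1-K}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{colour}]
We change the law three times, each time by $o(1)$ in total variation.

First, conditioning on $\tau_{2m+1}=T$ amounts to conditioning on $X=2m$ and reweighting by the total jump rate $F=\sum_vf(D_v(T))$. We have $\E F=\Theta(n)$ and $\Var F=O(n)$, so
\[
\E\bigl[(F/\E F-1)^2\mid X=2m\bigr]=O(n^{-1/2}).
\]
We may therefore drop the reweighting.

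Second, we add the parity condition. Centre a window of length $n^{-0.9}$ at each of the $K-1$ points separating the intervals $I_c$. The number of vertices that jump in a given window is binomial with mean $\Theta(n^{0.1})$. Thus, outside a negligible event, each window contains between $1$ and $n^{0.2}$ jump times, and all $w(d_v)\le\Delta$. The exceptional event remains negligible given $X=2m$.

Condition on $X=2m$, the sequence $(v_j)_{j\le2m}$, the jump times outside the windows, and the number of jump times in each window. Suppose that these data are not exceptional. By \eqref{lip}, the joint density of the times in the windows varies by a factor $\exp(O(Kn^{0.2}\Delta n^{-0.9}))=1+o(1)$. For independent uniform times, the numbers in the left halves of the windows would have independent uniform parities. So $\cE$ has conditional probability $(1+o(1))2^{1-K}$. By \eqref{PE} and Bayes' formula, conditioning on $\cE$ multiplies the probabilities of non-exceptional data by $1+o(1)$. Hence it changes the law of $(v_j)_{j\le2m}$ by $o(1)$.

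Third, given $\cE$, condition on all the numbers $|\Xi_v\cap I_c|$. By the second step, whp all $w(d_v)\le\Delta$. The sets $\Xi_v$ are now independent. By \eqref{lip}, each has density $1+O(\Delta^2/K)$ with respect to placing its points independently and uniformly in their intervals. The $\chi^2$-distance between the two product laws is therefore $O(n\Delta^4/K^2)=o(1)$. With uniform positions, pairing consecutive jump times gives independent uniform matchings of the colour classes.
\end{proof}

\subsection{Proof of Theorem~\ref{local}: single exploration steps}
We now run the exploration \emph{without conditioning on $\cE$}. If the level rises by $n^{-0.4}$ in a pairing step without finding a partner, we stop and say that the exploration \emph{fails}. The \emph{record} $\cF_j$ consists of the discovered vertices with their types, the pairs and the levels, up to step $j$.

The record says of an undiscovered vertex only that all its labels exceed the corresponding levels. Thus, given $\cF_j$, the type sets of the undiscovered vertices are independent with law $\Pi_\theta$. Moreover, the labels of the unpaired half-edges exceed their levels by independent $\mathrm{Exp}(1)$ amounts. These facts and the next two lemmas hold for any rule that selects the next step on the basis of the record.

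\begin{lemma}\label{record}
Let $\cF$ be the record at a stopping time at which, surely, $o(n)$ vertices are discovered and $\|\theta\|=o(1)$. Then $\E[X\mid\cF]=\E X+\op(\sqrt n)$, and conditioning on $\cE$ changes the law of $\cF$ by $o(1)$ in total variation.
\end{lemma}
\begin{proof}
We have $\Var(X\mid\cF)=(1+o(1))\Var X$ uniformly. The law of total variance gives $\Var\E[X\mid\cF]=o(n)$, which proves the first claim. Lemma~\ref{llt}, applied to the undiscovered vertices, now shows that $\P(\cE\mid\cF)/\P(\cE)\to1$ in probability. This ratio is non-negative with mean $1$, so it converges in $L^1$.
\end{proof}

\begin{lemma}\label{step}
Condition on a record with $o(n)$ discovered vertices, $\|\theta\|=o(1)$, and at most $\gamma n/K$ queued half-edges of each colour, where $\gamma=o(1)$. Suppose that the next step is a pairing step of type $s\in I_c$, and let $\zeta$ be the set of types it appends.

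Then failure is negligible, and each queued half-edge becomes the partner with probability $O(K/n)$. The rise of the level has mean $(1+o(1))/(n\phi(s)|I_c|)$ and second moment $O(K^2/n^2)$. If $|G(\zeta)|\le(1+|\zeta|)^q$ with $q$ fixed, then
\begin{equation}\label{one}
\E G(\zeta)=\E_sG-\Cov_s(G,\zeta(\theta))+O\bigl(\|\theta\|^2+\gamma+n^{-0.4}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $n'$ be the number of undiscovered vertices, and let $\theta'$ be the level function at some moment during the rise. Each other queued half-edge of colour $c$ is hit at rate $1$. An undiscovered vertex is hit at a half-edge of type $s'\in I_c$, with remaining types $\zeta$, at rate
\begin{equation}\label{rate}
n'\,\frac{e^{-\theta'(s')-\zeta(\theta')}}{\E e^{-\Xi(\theta')}}\,\phi(s')\dd s'\,P_{s'}(\mathrm d\zeta).
\end{equation}
The total rate is $(1+o(1))n\phi(s)|I_c|=\Theta(n^{0.45})$. This gives all claims except \eqref{one}, and shows that a back edge has probability $O(\gamma)$.

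Given that a vertex is discovered, and given $s'$ and $\theta'$, the mean of $G$ is
\[
\frac{\E_{s'}Ge^{-\zeta(\theta')}}{\E_{s'}e^{-\zeta(\theta')}}=\E_{s'}G-\Cov_{s'}(G,\zeta(\theta'))+O(\|\theta'\|^2).
\]
Now use $\|\theta'-\theta\|\le n^{-0.4}$, $|s'-s|=O(1/K)$ and Lemma~\ref{reg}(ii).
\end{proof}
By \eqref{rate}, the law of a non-empty $\zeta$ is bounded by a constant times a mixture of the $P_{s'}$. In a root step, $\zeta$ has law $\Pi_\theta$. So in every step $\zeta$ has bounded factorial moment densities and satisfies the moment bounds of Lemma~\ref{reg}(ii).

\begin{proof}[Proof of Theorem~\ref{local}]
Process all half-edges at vertices within distance $r$ of vertex $1$, and then do the same for vertex $2$. Stop early after $\log n$ steps, on failure, or on finding a degree above $\Delta$. By symmetry, whp the first search does not discover vertex $2$. By \eqref{one}, each step can be coupled with the corresponding reproduction in $\mathfrak X_T$ with error $o(1)$. The size of the first $r+1$ generations is tight. Hence, by Lemma~\ref{reg}(ii), the two balls converge jointly to independent copies of the claimed limit.

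By Lemma~\ref{record} and Theorem~\ref{colour}, the same holds in $G^*_{n,m}$. Exchangeability of the vertices and Chebyshev's inequality finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{walk}: the exploration walk}
We continue without conditioning on $\cE$, and consider only the first $BN$ steps. Call a record \emph{regular} if
\begin{itemize}
\item[(R1)] there has been no failure, and all discovered degrees are at most $\Delta$;
\item[(R2)] $\|\theta\|\le\delta^{2/3}$;
\item[(R3)] the queue has at most $\delta^{1/10}N$ half-edges;
\item[(R4)] the queue has at most $\delta^{1/20}N/K$ half-edges of each colour.
\end{itemize}
Let $J$ be the first time at which the record is not regular. For a regular record, a back edge has probability $o(\delta)$, and the error term in \eqref{one} is $o(\delta)$.

Using $f_\infty$ and $T=\tc$, define
\[
b(s):=\frac{\mu(\tc)h(\tc)\phi_2(s,\tc)}{\phi(\tc)\phi(s)},\qquad V(s):=\Var_s\zeta(h),
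\]
and extend these functions continuously to $[0,T^*]$. The eigenvalue equation gives $\nu(b)=\kappa$ and
\[
\nu(V)=\sigma^2+\iint\phi_2(s,u)h(s)h(u)^2\dd s\dd u-\int h^3\phi=\sigma^2,
\]
where the integrals are over $[0,\tc]$.

Return to $f_n$. Admissibility gives $T-\tc=\eps\mu(\tc)/\phi(\tc)+o(\delta)$, so $\cM_Th-h=\eps b+o(\delta)$. By \eqref{one}, a pairing step of type $s$ from a regular record therefore satisfies
\begin{align}
\E[Z_{j+1}-Z_j\mid\cF_j]&=\eps b(s)-\Cov_s(\zeta(h),\zeta(\theta))+o(\delta)=O(\delta^{2/3}),\label{drift}\\
\E[(Z_{j+1}-Z_j)^2\mid\cF_j]&=V(s)+o(1),\label{var}\\
\E[A_{j+1}(g)-A_j(g)\mid\cF_j]&=\cM g(s)-g(s)+o(1)\qquad\text{for fixed }g\in C[0,T^*].\label{gdrift}
\end{align}
Root weights have conditional mean $\int_0^Th\phi+o(1)=1+o(1)$. All these increments have bounded conditional moments of every order.

\begin{lemma}\label{regular}
Whp $J>BN$.
\end{lemma}
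\begin{proof}
We show that whp (R1)--(R4) hold at time $\min\{J,BN\}$. A violation of (R1) is negligible. We use the following form of Chernoff's bound: if adapted variables in $[0,a]$ have conditional means with sum at most $y$, then their sum exceeds $3y$ with probability at most $e^{-y/a}$.

Each step appends on average $O(1/K)$ half-edges of a given colour. Since $\delta^{1/10}N/(K\Delta)\ge n^{0.07}$, whp every run of $\delta^{1/10}N+1$ steps appends $O(\delta^{1/10}N/K)$ half-edges of each colour. A half-edge appended before $J$ leaves the queue within $\delta^{1/10}N$ steps, by (R3). This proves (R4).

It also follows that whp there are $O(N/K)$ pairing steps of each colour. Each rise is at most $n^{-0.4}\le\delta n^{-1/15}$ and has mean $O(K/n)$. So whp $\|\theta\|=O(\delta)$, which gives (R2).

Finally, \eqref{drift} and Doob's inequality give $\max_j|Z_j|=\Op(\delta^{2/3}N+\sqrt N)=\Op(\delta^{2/3}N)$. By \eqref{reflect}, $A_j(h)\le2\max_i|Z_i|+O(\Delta)$. As $h$ is bounded below, (R3) follows.
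\end{proof}

\begin{lemma}\label{average}
Let $L=L(n)\to\infty$. Condition on a regular record with $o(L)$ queued half-edges, and follow the next $L$ steps, stopping at $\min\{J,BN\}$. Then the maximal queue length, the number of root steps and the number of back edges are $\op(L)$. For fixed $g\in C[0,T^*]$, the sum of $g$ over the types of the pairing steps among the first $j$ of these steps is $j\nu(g)+\op(L)$, uniformly in $j$.
\end{lemma}
\begin{proof}
Each step gives a back edge with probability $o(1)$. By \eqref{drift} and Doob's inequality, $Z$ varies by $\op(L)$. The largest root weight is $\Op(L^{1/4})$. Since $A(h)$ and $Z$ have the same increments between root steps, the queue length stays $\op(L)$. Hence $R=A(h)-Z$ grows by $\op(L)$. Root weights have mean $1+o(1)$ and bounded variance, so there are $\op(L)$ root steps.

By Lemma~\ref{reg}(iv), $g-\nu(g)=\cM\tilde g-\tilde g$ for some continuous $\tilde g$. By \eqref{gdrift}, the sum of $g-\nu(g)$ over the pairing steps equals the change they make to $A(\tilde g)$, up to $o(L)$ and a martingale of size $\Op(\sqrt L)$. This change is $\op(L)$ by the first part.
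\end{proof}

\begin{proof}[Proof of Theorem~\ref{walk}]
By Lemmas~\ref{record} and~\ref{regular}, it suffices to treat the unconditioned exploration. Let $\theta_j$ be the level function after $j$ steps, and fix a continuous $g$. By Lemma~\ref{step}, a pairing step of type $s$ changes $\int g\theta$ by an amount with mean $(g(s)/\phi(s)+o(1))/n$ and second moment $O(n^{-2})$. Lemma~\ref{average} with $L=BN$ thus gives, uniformly in $j$,
\begin{equation}\label{theta}
\int_0^Tg\,\theta_j=\frac jn\,\nu(g/\phi)+\op(\delta)=\frac jn\int_0^Tgh+\op(\delta).
\end{equation}
Taking $g=1$ and using finite nets, we see that \eqref{theta} holds uniformly over any bounded family of uniformly Lipschitz functions.

We have $\Cov_s(\zeta(h),\zeta(g))=\int_0^T\Gamma(s,u)g(u)\dd u$ for bounded $g$, where
\[
\phi(s)\Gamma(s,u)=\phi_2(s,u)\bigl(h(u)-\E_s\zeta(h)\bigr)+\int_0^T\phi_3(s,u,u')h(u')\dd u' .
\]
The functions $\Gamma(s,\cdot)$ form such a family. So the covariance in \eqref{drift} is $(j/n)V(s)+\op(\delta)$, uniformly in $s$ and $j$. Consequently there is a stopping time $J'\le\min\{J,BN\}$, whp equal to $BN$, such that pairing steps with $j<J'$ satisfy
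\begin{equation}\label{sharp}
\E[Z_{j+1}-Z_j\mid\cF_j]=\eps b(s)-\frac jnV(s)+o(\delta),
\end{equation}
with a deterministic error bound.

Let $M$ be the martingale part of $Z$. Summing \eqref{sharp} by parts and using Lemma~\ref{average} gives \eqref{Z}. By \eqref{var} and Lemma~\ref{average}, the predictable quadratic variation of $M$ is $\sigma^2j+\op(N)$. The increments have bounded fourth moments, so the martingale functional central limit theorem~\cite[Theorem~7.1.4]{EK} applies. The claims about root steps follow from \eqref{reflect}, from $\Delta=o(\delta N)$, and from the law of large numbers for the root weights.
\end{proof}

\subsection{Proof of Theorem~\ref{transfer}: returning to the simple process}\label{s:transfer}
\begin{proof}
Call a multigraph \emph{good} if it has at least $cn$ isolated vertices and $\sum_vw(d_v)^4\le Cn$. Deleting edges preserves goodness. For suitable $c,C>0$, the multigraph $G^*_{n,m}$ is whp good, because whp $\tau_{2m}\le T^*$. For a sequence $G_0\subset G_1\subset\cdots$, write $F_i$ and $Q_i$ for the values on $G_i$ of
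\[
F:=\sum_vf(d_v),\qquad Q:=\sum_vf(d_v)^2+2\sum_{vv'\in E}f(d_v)f(d_{v'}).
\]
If $G_i$ is good, then $F_i=\Theta(n)$ and $Q_i\le\sum_vw(d_v)^3=O(n)$.

Suppose that $G_i$ is simple and good, and let $a_v:=f(d_v+1)-f(d_v)=O(n^{1/4})$. A given new edge $vv'$ is added in $G^f$ and in $G^*$ with respective probabilities
\[
\frac{2f(d_v)f(d_{v'})}{F_i^2-Q_i}\qquad\text{and}\qquad\frac{f(d_v)f(d_{v'})}{F_i}\Bigl(\frac1{F_i+a_v}+\frac1{F_i+a_{v'}}\Bigr).
\]
As $F_{i+1}=F_i+a_v+a_{v'}$, the logarithm of their ratio is $Q_i/F_i^2+\frac12\log(F_{i+1}/F_i)+O(n^{-3/2})$. So a possible sequence $G_0,\dots,G_j$ of simple graphs, with $j\le m$ and $G_{j-1}$ good, has likelihood ratio $(1+o(1))\Lambda_j$, where
\[
\Lambda_j:=\sqrt{F_j/F_0}\,\exp\Bigl(\sum_{i<j}Q_i/F_i^2\Bigr)=\Theta(1).
\]
Summing over the sequences that end at their first graph that is not good shows that $G^f_{n,m}$ is whp good.

Now evaluate $\Lambda_m$ along the multigraph process. For fixed $0<x\le\lim m/n$ and $i\sim xn$, Theorem~\ref{local} shows that $F_i/n$ and $Q_i/n$ converge in probability to constants. Here we may truncate the degrees: in a good multigraph, the terms involving a degree above $k$ contribute $O(n/\sqrt k)$, by the Cauchy--Schwarz inequality. By bounded convergence in $x$, the variable $\Lambda_m$ converges in probability to a constant $\Lambda\in(0,\infty)$. Hence
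\[
\P(G^f_{n,m}\in\cG)=\Lambda\,\P(G^*_{n,m}\in\cG,\ G^*_{n,m}\text{ is simple})+o(1).
\]
Taking for $\cG$ the set of all graphs shows that the probability of being simple tends to $1/\Lambda$.
\end{proof}

\section{Sizes of the largest components: proof of the main theorems}\label{s:main}
After $r$ root steps, the vertices $1,\dots,r$ have all been discovered. The law of $H_T$ is invariant under relabelling. So, if ties are broken at random,
\begin{equation}\label{early}
\P\bigl(\text{one of the $k$ largest components has size $\ge\ell$ and misses $[r]$}\bigr)\le ke^{-r\ell/n}.
\end{equation}
This will allow us to ignore the late part of the exploration.

\subsection{The giant component}
\begin{proof}[Proof of Theorem~\ref{T1}]
We begin with the properties of $\rho$, working with $f_\infty$. The survival probability $y_T(s)$ of an individual of type $s$ is the largest $[0,1]$-valued solution of
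\[
y(s)=\Phi y(s):=1-\E_s\prod_{u\in\zeta}(1-y(u)),
\]
and $\rho=1-\E\prod_{u\in\Xi}(1-y_T(u))$. By Lemma~\ref{reg}, solutions are uniformly Lipschitz. They satisfy $\min y\ge c\|y\|$, since $\Phi y(s)=\Theta(\int y)$. The Bonferroni inequalities give
\begin{equation}\label{bonf}
\Phi y(s)=\cM_Ty(s)-\frac1{2\phi(s)}\iint_{[0,T]^2}\phi_3(s,u,u')y(u)y(u')\dd u\dd u'+O(\|y\|^3).
\end{equation}
For $T>\tc$, small multiples $y$ of the positive eigenfunction therefore satisfy $\Phi y\ge y$, which gives $y_T\ge c(\lambda(T)-1)>0$.

Since $P_s(|\zeta|=2)>0$, every $y>0$ satisfies $\Phi y<\cM_Ty$, and $\Phi(ay)>a\Phi y$ for $0<a<1$. Applying $\nu$ to the first inequality excludes non-zero solutions at $T=\tc$. The second shows that a non-zero solution is unique: if $y,y'$ are two of them and $a:=\min y'/y<1$, then $y'\ge\Phi(ay)>ay$ everywhere, a contradiction. By the Arzel\`a--Ascoli theorem, $y_T$ and $\rho$ are thus continuous in $T$, and $\|y_T\|\to0$ as $t:=T-\tc\searrow0$.

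Apply $\nu$ to \eqref{bonf} with $y=y_T$. Since $\nu(\cM_Ty)=\int_0^Th\phi y$, we obtain
\begin{equation}\label{balance}
\int_{\tc}^Th\phi y=\frac12\int_0^{\tc}\!\!\iint_{[0,T]^2}\phi_3(s,u,u')h(s)y(u)y(u')\dd u\dd u'\dd s+O(\|y\|^3).
\end{equation}
Hence $\|y\|=\Theta(t)$, and so $\|y-\cM y\|=O(t^2)$. By Lemma~\ref{reg}(iv) and the open mapping theorem, $y=ah+O(t^2)$ for some $a=\Theta(t)$. Now \eqref{balance} reads $at\,h(\tc)^2\phi(\tc)=a^2\sigma^2/2+O(t^3)$. As $\rho=a+O(t^2)$ and $t\phi(\tc)=\eps\mu(\tc)+O(\eps^2)$, the expansion of $\rho$ follows.

\smallskip\noindent\emph{Case 1: $\eps\to0$.}
It suffices to consider $H_T$. Here $\delta=\eps$ and $\sqrt N=o(\delta N)$. Put $t_0:=2\kappa/\sigma^2$ and $z(t):=\kappa t-\sigma^2t^2/2$. By Theorem~\ref{walk}, uniformly in $t\le t_0+1$,
\[
\frac{A_{tN}(h)}{\delta N}=\max\{z(t),0\}+\op(1),\qquad\frac{R_{tN}}{\delta N}=\max\{-z(t),0\}+\op(1).
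\]
Fix a small $\gamma>0$. Whp the queue is non-empty throughout $[\gamma N,(t_0-\gamma)N]$, and every subinterval of $[t_0N,(t_0+1)N]$ of length $\gamma N$ contains a root step. So, among the components started by step $(t_0+\frac12)N$, one has $(t_0+\op(1))N$ vertices and all others have $\op(N)$.

By that step, whp at least $c\delta N$ root steps have occurred. Apply \eqref{early} with $k=2$ and $\ell=\gamma N$; the bound is $2e^{-c\gamma\eps^3n}=o(1)$. Hence $L_1=(t_0+\op(1))\eps n$ and $L_2=\op(\eps n)$.

\smallskip\noindent\emph{Case 2: $\eps\to\eps_\infty>0$.}
We work with $G^f$, for which Theorem~\ref{local} holds by Theorem~\ref{transfer}. For every $L$, the sum $L_1+L_2$ is at most $2L$ plus the number of vertices in components of size at least $L$. So $L_1+L_2\le(\rho(\eps_\infty)+\op(1))n$, and it remains to bound $L_1$ from below.

Fix $0<\eps'<\eps_\infty$ and $0<\gamma<\rho(\eps')/5$, and put $m':=\mc(1+\eps')$. In the limit tree for $m'$, each individual is childless with probability bounded below. We can therefore choose $r$ and $k$ such that, with probability at least $\rho(\eps')-\gamma$, the tree is infinite, has a leaf within distance $r$ of the root, and has at most $k$ vertices within distance $2r$. Mark the vertices of $G^f_{n,m'}$ that have the last two properties and lie in components of size at least $L$. For each fixed $L$, whp at least $(\rho(\eps')-2\gamma)n\ge3\gamma n$ vertices are marked.

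Split the components of size at least $L$ into two classes, each with at least $\gamma n$ marked vertices. A leaf is within distance $r$ of at most $k$ marked vertices, so each class has at least $\gamma n/k$ leaves. At least half of them remain leaves during the next $\min\{\gamma n/(4k),m-m'\}$ steps. While the graph is good, each of these steps joins the two classes with probability bounded below. So the probability that $G^f_{n,m}$ is good and the classes are not joined is at most $e^{-cn}$, with $c>0$ independent of $L$.

There are at most $2^{n/L}$ splits, so for large $L$ whp all of them are joined. Then one component contains all but $2\gamma n$ of the marked vertices, and $L_1(m)\ge(\rho(\eps')-4\gamma)n$. Finally let $\gamma\to0$ and $\eps'\to\eps_\infty$.
\end{proof}

\subsection{The critical window}
To transfer a limit law, we must show that being simple is asymptotically independent of the sizes of the largest components.

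\begin{lemma}\label{simple}
Form a coloured configuration model from $n-o(n)$ samples of $\Pi_\theta$, where $\|\theta\|=o(1)$, conditioned on even colour classes and on an even total within $O(\sqrt n)$ of its mean. The probability that it is simple tends to a positive limit that depends only on $f_\infty$ and $T_\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{llt}, the conditioning multiplies the probability of an event determined by half of the vertices by $O(1)$. So, by Chernoff's bound, outside a negligible event all degrees are at most $\Delta$ and each colour $c$ has $(1+o(1))n\int_{I_c}\phi$ half-edges. Again by Lemma~\ref{llt}, the conditioning changes the joint density of a fixed number of vertices with degrees at most $\Delta$ by a factor $1+o(1)$.

Fix a multigraph $S$, and count its embeddings by choosing vertices, edge colours and half-edges. The sum over colours is a Riemann sum, and the expected count is
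\[
n^{v(S)-e(S)}\Bigl(\int\prod_{x\in V(S)}\phi_{\deg x}\bigl((s_e)_{e\ni x}\bigr)\prod_{e\in E(S)}\frac{\mathrm ds_e}{\phi(s_e)}+o(1)\Bigr).
\]
Here loops are listed twice at their vertex, and the integral is taken for $f_\infty$ over $[0,T_\infty]^{e(S)}$. It is multiplicative over disjoint unions. A union of distinct loops and $2$-cycles that are not vertex-disjoint has $e(S)>v(S)$. By the method of moments, the number of loops and $2$-cycles therefore has a Poisson limit, whose mean depends only on $f_\infty$ and $T_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{walk}, in $H_T$ the process $n^{-1/3}Z_{\lfloor tn^{2/3}\rfloor}$ converges in distribution, locally uniformly, to
\begin{equation}\label{BM}
\sigma W(t)+\kappa xt-\sigma^2t^2/2 .
\end{equation}
Cut the walk at the times when the queue is empty. At these times it is at its running minimum, and whp it drops by $O(\Delta)=o(n^{1/3})$ between consecutive cuts. Under these conditions, \cite[Lemma~7]{Aldous} shows that the rescaled starting points and lengths of the pieces converge vaguely to those of the excursions of \eqref{BM} above its minimum. The $\op(N)$ back edges do not affect the limit.

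The process \eqref{BM} tends to $-\infty$. So, for large $B$, the number of root steps by step $BN$ exceeds any given multiple of $n^{1/3}$ with probability close to $1$. By \eqref{early}, the $k$ largest components have then been started, again with probability close to $1$. The substitution $t=\sigma^{-2/3}u$ in \eqref{BM} now gives the claimed limit for $H_T$.

Let $B\le\log n$ tend to infinity sufficiently slowly, and let $j_0$ be the first time after $BN/2$ at which the queue is empty. Whp $j_0\le BN<J$, and the $k$ largest components are explored by step $j_0$. We claim that the part explored by then is whp simple. By Lemma~\ref{record}, we may check this without conditioning on $\cE$.

A loop or double edge arises by pairing two queued half-edges of equal colour that are at the same vertex or at two vertices already joined. A step creates on average $O(\Delta/K)$ such pairs by discovering a vertex, and $O(\delta\Delta^2)$ by a back edge. Such a pair can be matched only when its first member heads the queue, and this happens with probability $O(K/n)$. The claim follows from
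\[
BN\cdot(\Delta/K+\delta\Delta^2)\cdot K/n=o(1).
\]

Given the record at $j_0$, the rest of $H_T$ is whp a model as in Lemma~\ref{simple}, by Lemma~\ref{record}. So the conditional probability that $H_T$ is simple converges in probability to a positive constant. Conditioning on being simple therefore does not change the limit law. Theorems~\ref{colour} and~\ref{transfer} complete the proof.
\end{proof}

\subsection{The largest non-giant component}
\begin{proof}[Proof of Theorem~\ref{T3}]
It suffices to consider $H_T$, and we may assume that $\eps$ has constant sign. By Lemma~\ref{record}, statements about the record may be proved without conditioning on $\cE$. Here $\delta=|\eps|$. Put
\[
\Omega:=\delta^3n,\qquad\beta:=\frac{\kappa^2}{2\sigma^2},\qquad\ell:=\frac{\log\Omega}{\beta\delta^2}.
\]
Let $t_0:=0$ if $\eps<0$, and $t_0:=2\kappa/\sigma^2$ if $\eps>0$. Take $B:=t_0+1$, and fix $0<\gamma<1$.

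By Theorem~\ref{walk}, we can choose $\eta\to0$ so slowly that $\eta\log\Omega\to\infty$ and the following hold whp. The number of root steps by step $(t_0+3\eta)N$ lies between $\kappa\eta\delta N$ and $\delta N$. If $\eps>0$, the exploration of the giant starts before step $\eta N$ and ends within $\eta N$ of $t_0N$. Note that $\ell=o(\eta N)$.

Let $\mathcal I:=[(t_0-\eta)N,(t_0+4\eta)N]$. For pairing steps in $\mathcal I$ before $J'$, the drift \eqref{sharp} equals $\delta b_0(s)+o(\delta)$, where $b_0:=\operatorname{sgn}(\eps)b-t_0V$. For both signs of $\eps$ we have $\nu(b_0)=-\kappa$.

\smallskip\noindent\emph{Upper bound.}
Let $a:=\kappa/\sigma^2$, so that $\nu(ab_0+a^2V/2)=-\beta$. By Lemma~\ref{reg}(iv), there is a continuous $\tilde g$ with
\[
\tilde g-\cM\tilde g=ab_0+a^2V/2+\beta .
\]
The function $g:=a\delta h+\delta^2\tilde g$ is positive for large $n$. Expand the exponential to second order, using \eqref{var}, \eqref{gdrift} and the exponential moments in Lemma~\ref{reg}(ii). For the pairing steps just described, this gives
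\begin{equation}\label{mgf}
\E\bigl[e^{A_{j+1}(g)-A_j(g)}\mid\cF_j\bigr]=1-\beta\delta^2+o(\delta^2).
\end{equation}

Choose $\beta'<\beta$ with $(1+\gamma)\beta'>\beta$. Condition on the record just before a root step in $\mathcal I$. Let $U$ count the pairing steps of this component that lie in $\mathcal I$ and precede $J'$. By \eqref{mgf} and optional stopping,
\[
\E e^{\beta'\delta^2U}\le\E_{\Pi_\theta}e^{\Xi(g)}=1+O(\delta).
\]
Markov's inequality for $e^{\beta'\delta^2U}-1$ gives $\P(U\ge(1+\gamma)\ell)=o(\delta/\Omega)$. Take a union bound over $\delta N=\Omega/\delta$ root steps. Whp, every component started in $[(t_0-\eta)N,(t_0+3\eta)N]$ has at most $(1+\gamma)\ell+1$ vertices.

If $\eps>0$, we must also consider the components explored before the giant. On $[0,\eta N]$ the drift is $\delta b(s)+o(\delta)$. Repeating the construction with $b$ and $-a$ in place of $b_0$ and $a$ gives a negative function $g$ that satisfies \eqref{mgf} there. Let $Y$ be the total change made to $A(g)$ by the pairing steps so far, and let $U'$ be their number. Then $e^{Y+\beta'\delta^2U'}$ is a positive supermartingale up to $\min\{J',\eta N\}$, so its maximum is $\Op(1)$. Root steps cannot increase $A(g)$, so $Y\ge0$ whenever the queue is empty. Hence only $\Op(\delta^{-2})=\op(\ell)$ pairing steps precede the giant.

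Finally apply \eqref{early} with $k=2$ and $r=\kappa\eta\delta N$. As $r\ell/n\to\infty$, whp neither of the two largest components has size at least $\ell$ and is started after step $(t_0+3\eta)N$. So whp $L_i\le(1+\gamma)\ell+1$.

\smallskip\noindent\emph{Lower bound.}
Fix a large $S$, and call a run of $S\delta^{-2}$ steps a \emph{block}. Condition on a record before $J'$ with $\delta A(h)\le2$, and suppose that the following block lies in $\mathcal I$. Apply Lemma~\ref{average} with $L=S\delta^{-2}$, together with the martingale functional central limit theorem. On the time scale $\delta^{-2}$, the increments of $\delta Z$ in the block converge to
\[
\widetilde W(t):=\sigma W(t)-\kappa t,\qquad0\le t\le S,
\]
uniformly over such records. (If $J'$ is reached, continue $Z$ by independent normal increments with mean $-\kappa\delta$ and variance $\sigma^2$.) The root weights in the block are $\op(1/\delta)$. By Girsanov's theorem and the reflection principle,
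\[
p:=\inf_{1\le y\le2}\P\bigl(y+\widetilde W>0\text{ on }[0,S],\ 1<y+\widetilde W(S)<2\bigr)\ge cS^{-3/2}e^{-\beta S}.
\]

A \emph{trial} starts from an empty queue and consists of $1+k$ blocks, where $k:=\lceil(1-\gamma)\ell\delta^2/S\rceil$. It \emph{succeeds} if $J'$ is reached, or if both of the following hold:
\begin{itemize}
\item $1<\delta A(h)<2$ at the end of every block;
\item in each of the last $k$ blocks, the queue is never empty and at most a proportion $\gamma$ of the steps give back edges.
\end{itemize}
By \eqref{reflect}, the first block meets its requirement or reaches $J'$ with probability at least some $c_S>0$. Each later block does so with conditional probability at least $p/2$. So, given the past, a trial succeeds with probability at least $c_S(p/2)^k$. This is at least $\Omega^{-1+\gamma/2}$ if first $S$ and then $n$ are large.

From step $(t_0+\eta)N$ on, perform trials one after another, each time waiting until the queue is empty. By the upper bound, whp each wait takes at most $2\ell$ steps. So whp at least $\eta N/(3\ell)=\Omega^{1-o(1)}$ trials are completed by step $(t_0+3\eta)N$, and whp one of them succeeds. Since whp $J'$ is not reached, this gives a component with at least $(1-\gamma)^2\ell$ vertices. If $\eps>0$, it is not the giant. As $\gamma$ was arbitrary, the theorem follows.
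\end{proof}

\section{Final remarks}\label{s:final}
If one of $f(0),f(1),f(2)$ vanishes, then all degrees are at most two, so some non-degeneracy condition is needed. If $\sum_k1/f(k)<\infty$, then $D$ explodes before any given time with positive probability, and our definition of $\mc$ has no meaning. For the families $f(k)=(k+1)^a$ and $f(k)=(k+2)\log^a(k+2)$, Theorems~\ref{T1} and~\ref{T2} cover exactly the non-explosive range $a\le1$.

We have not tried to minimize the number of moments in \eqref{A}, and we prove nothing when \eqref{A} fails. The stronger hypothesis in Theorem~\ref{T3} enters only through \eqref{mgf}. For slightly superlinear $f$, it would be interesting to know for which $\eps$ vertices of very large degree change that result.

\appendix
\section{Appendix}
\subsection{The growth condition}\label{app:growth}
Suppose that $f(k)\le C(k+2)\log(k+2)$, and fix $t>0$ and $q\ge2$. Put $r(s):=qe^{eC(t-s)}$ and $u(s,k):=(k+r(0))^{r(s)}$ for $s\le t$. Since $(1+1/(k+r(0)))^{r(s)}\le e$, the mean value theorem gives
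\[
f(k)\bigl(u(s,k+1)-u(s,k)\bigr)\le eC\,r(s)\log(k+r(0))\,u(s,k)=-\partial_su(s,k).
\]
So $u(s,D(s))$, stopped when $D$ reaches any fixed level, is a supermartingale. Letting the level tend to infinity shows that $D$ does not explode and that $\E D(t)^q\le r(0)^{r(0)}$. As $w$ grows polynomially, the moment condition in \eqref{A} follows.

\subsection{Compatibility with previous work}\label{app:affine}
Let $f(k)=1+k/\alpha$ with $0<\alpha\le\infty$. Then $\Xi$ is a mixed Poisson process with intensity $Ye^{s/\alpha}$, where $Y$ is gamma distributed with mean $1$ and shape $\alpha$ (and $Y=1$ if $\alpha=\infty$). Hence
\[
\phi_r(\mathbf s)=\prod_{j<r}(1+j/\alpha)\prod_{i\le r}\phi(s_i),\qquad\lambda(T)=(1+1/\alpha)\mu(T).
\]
It follows that $\mc=n/(2+2/\alpha)$, that $h\equiv\kappa=1+1/\alpha$, and that $\sigma^2=(1+1/\alpha)(1+2/\alpha)$. Thus
\[
\frac{2\kappa}{\sigma^2}=\frac2{1+2/\alpha}\qquad\text{and}\qquad\frac{2\sigma^2}{\kappa^2}=\frac{2(1+2/\alpha)}{1+1/\alpha},
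\]
which are the constants found in~\cite{JW} and~\cite{Chen}, respectively. Moreover, $P_s$ does not depend on $s$. So $\mathfrak X_T$ is the usual branching process of the configuration model with negative binomial (or Poisson) degrees, and $\rho$ is the function $\rho_\alpha$ of~\cite{JW}.
\end{document}
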